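# Online matching on the line with recourse: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Megow and Nölke, and independently Gupta, Krishnaswamy and Sandeep, proved that online minimum-cost matching on the line has a constant-competitive algorithm with $O(n\log n)$ reassignments. We give a self-contained proof consisting of three short lemmas about step functions. The algorithm's only repair operation is sorting, and it reassigns every individual request $O(\log n)$ times. In two separate sections we use the same lemmas to obtain ratio $1+\varepsilon$, and to obtain a constant ratio with only $O(n)$ reassignments. The latter answers a question of Megow and Nölke.

## 1. Introduction

A finite multiset $S\subset\mathbb R$ of servers is given. Requests $r_1,\dots,r_n\in\mathbb R$ arrive one at a time, where $n\le |S|$ is unknown. Points may coincide. At time $t$ the algorithm must match $R_t=\{r_1,\dots,r_t\}$ to distinct servers, and it may reassign earlier requests. The cost of a matching is the total length of its edges.

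Let $\mathrm{OPT}_t$ be the least cost of matching $R_t$ into $S$; it is nondecreasing in $t$. An algorithm is *$\alpha$-competitive* if its matching costs at most $\alpha\,\mathrm{OPT}_t$ at every time $t$. Write $H_n=1+\frac12+\dots+\frac1n$.

### Known results

Without recourse, Raghvendra [7] obtained a deterministic ratio of $O(\log n)$, and a constant ratio is impossible [6]. With recourse, the following is known.

- Megow and Nölke [4, Theorem 1] obtain a constant ratio with $O(n\log n)$ reassignments. They extend the analysis of [7], which uses dual variables, search intervals and levels, by blocks and a scheme for freezing and unfreezing edges. They ask whether $O(n)$ reassignments suffice.
- Gupta, Krishnaswamy and Sandeep [1] obtain ratio 3 with logarithmic amortized recourse. They cancel opposite edges in a carefully chosen order. Their analysis relates two different algorithms, one used to bound the cost and the other to bound the recourse.
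- Harada [2] obtains ratio $3+\varepsilon$ with amortized recourse $O(\varepsilon^{-3}\sqrt{\log n})$, again building on [7]. He also reports a result, cited there as [DRS26], with ratio $1+\varepsilon$ and amortized recourse $O(\varepsilon^{-4}\log n)$. I know that work only from his summary.

### What is new

The main contribution is a short proof of the following statement, which implies the theorem of Megow and Nölke.

**Theorem 1.** *There is a deterministic 20-competitive algorithm that reassigns each request at most $24H_n$ times.*

Section 2 is the entire proof, and it quotes no outside result. It needs no dual variables, interval hierarchy, freezing, or analysis of individual edge exchanges. The key observation is that the feasible flows on the line form a decreasing sequence of lattices. This bounds how far the flow across a point can vary over time (Lemma 2), and a counting argument (Lemma 3) does the rest. Along the way, inequality (4) reproves the existence of a deterministic $O(\log n)$-competitive algorithm without recourse.

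The same lemmas give two further results, which improve the recourse bounds listed above. They are proved in Sections 3 and 4 and are not needed for Theorem 1.

**Theorem 2.** *For $0<\varepsilon\le1$ there is a deterministic $(1+\varepsilon)$-competitive algorithm that reassigns each request $O(\varepsilon^{-2}\log(2/\varepsilon)\,H_n)$ times.*

**Theorem 3.** *There is a deterministic 56-competitive algorithm that makes at most $620\,t$ reassignments during the first $t$ arrivals, for every $t$.*

### Borrowed ideas

Servers are selected by the generalized work function rule studied by Koutsoupias and Nanavati [3]. Lemma 1 and inequality (3) have counterparts for Raghvendra's closely related algorithm [7]. Counting requests scale by scale goes back to [5]. Repairing in batches appears in [1, 4], and cost-triggered rebuilding in [2]. A bound resembling Lemma 2, for exactly optimal server sets, is implicit in [1]. Doubling on the optimum is standard. Section 4 adapts the one-sided cancellation of [1].

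## 2. Proof of Theorem 1

Identify a finite multiset $X\subset\mathbb R$ with its counting function $X(x)=\#\{p\in X:p\le x\}$, and write $\|g\|=\int|g|$.

If $|X|=|Y|$, the *sorted matching* pairs the $k$-th smallest elements of $X$ and $Y$ for every $k$, with ties broken in a fixed way. It is a cheapest perfect matching, and its cost is $\|X-Y\|$. Indeed, in any perfect matching at least $|X(x)-Y(x)|$ edges have exactly one end in $(-\infty,x]$, and the sorted matching attains this for every $x$.

### The algorithm

Fix $0<\gamma\le\frac12$. For Theorem 1 take $\gamma=\frac12$; smaller values are used only in Section 3.

At time $t$ the algorithm selects one new server $s_t$. Put
$$S_t=\{s_1,\dots,s_t\},\qquad f_t=R_t-S_t,\qquad f_0=0 .$$
Thus $f_t(x)$ is the net number of requests sent rightward across $x$.

When $r_t$ arrives, the servers in $S\setminus S_{t-1}$ are *free*. The *candidates* are the nearest free server in $(-\infty,r_t]$ and the nearest free server in $[r_t,\infty)$; at least one exists. For a candidate $s$ let $e_s=\mathbf 1_{[r_t,\infty)}-\mathbf 1_{[s,\infty)}$. Then $\|e_s\|=|r_t-s|$, and selecting $s$ gives $f_t=f_{t-1}+e_s$.

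The *budget* at time $t$ is $D=2^{\lceil\log_2\mathrm{OPT}_t\rceil}$, or $D=0$ if $\mathrm{OPT}_t=0$. A *phase* is a maximal run of times with the same budget. On the arrival of $r_t$, do the following.

> **Select.** Let $s_t$ be a candidate $s$ minimizing $\|f_{t-1}+e_s\|+\gamma|r_t-s|$. Match $r_t$ to $s_t$.
>
> **Sort.** If the requests of the current phase now cost more than $5D$ in total, rematch them to the servers they occupy by the sorted matching.

Sorting does not change the set of used servers, so it has no effect on $s_t$ or $f_t$. The three lemmas concern only Select.

### Three lemmas

Let $K_t$ be the set of integer-valued, right-continuous step functions $g$ of bounded support for which $g-R_t+S$ is nondecreasing. Directly from the definition:

- $K_t$ contains $R_t-X$ whenever $X\subseteq S$ and $|X|=t$. In particular, $f_t\in K_t$.
- $K_t$ is closed under pointwise maximum and minimum.
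- $K_0\supseteq K_1\supseteq K_2\supseteq\cdots$.

**Lemma 1.** *For every $g\in K_t$ we have $\|f_t\|\le\|g\|+\gamma\|g-f_t\|$.*

*Proof.* We use induction; the case $t=0$ is trivial. Let $f=f_{t-1}$ and $\Phi(g)=\|g\|+\gamma\|g-f\|$. The induction hypothesis says that $f$ minimizes $\Phi$ on $K_{t-1}$. The algorithm minimizes $\Phi(f+e_s)$ over the candidates.

Fix $g\in K_t$. We first find a candidate $s$ such that $e_s$ lies pointwise between $0$ and $g-f$. If a free server $s$ is located at $r_t$, then $e_s=0$ will do. Otherwise the function
$$g-f=(g-R_t+S)+\mathbf 1_{[r_t,\infty)}-(S-S_{t-1})$$
jumps up at $r_t$, and it can jump down only at free servers. So it is at least $1$ at $r_t$, or at most $-1$ just left of $r_t$. In the first case it stays at least $1$ until the next free server $s$ on the right, which exists because the support is bounded. The second case is symmetric.

The functions $f+e_s$ and $g-e_s$ lie pointwise between $f$ and $g$, and their sum is $f+g$. The integrand of $\Phi$ is convex at each point, so
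$$\Phi(f+e_s)+\Phi(g-e_s)\le\Phi(f)+\Phi(g).$$
Moreover $g-e_s\in K_{t-1}$, because $g-e_s-R_{t-1}+S=(g-R_t+S)+\mathbf 1_{[s,\infty)}$. Hence $\Phi(g-e_s)\ge\Phi(f)$, and therefore $\Phi(f_t)\le\Phi(f+e_s)\le\Phi(g)$. Finally,
$$\|f_t\|\le\|g\|+\gamma\bigl(\|g-f\|-\|f_t-f\|\bigr)\le\|g\|+\gamma\|g-f_t\|.\qquad\square$$

Define the oscillation $\omega_t(x)=\max_{0\le i\le t}f_i(x)-\min_{0\le i\le t}f_i(x)$.

**Lemma 2.** $\int\omega_t\le4\,\mathrm{OPT}_t$. *In particular,*
$$\|f_t-f_i\|\le4\,\mathrm{OPT}_t\qquad(0\le i\le t).\tag{1}$$

*Proof.* Let $\nu(g)=\int(|g|-\gamma g)$. For $g\in K_i$, Lemma 1 applied to $\min(f_i,g)\in K_i$ reads $\nu(f_i)\le\nu(\min(f_i,g))$. Hence
$$\nu(\max(f_i,g))=\nu(g)+\nu(f_i)-\nu(\min(f_i,g))\le\nu(g).\tag{2}$$

Let $f^*=R_t-X\in K_t$, where $X$ is the server set of an optimal matching at time $t$. Then $\|f^*\|=\mathrm{OPT}_t$. Start with $g=f^*$ and replace $g$ by $\max(f_i,g)$ for $i=t,t-1,\dots,0$. Inequality (2) applies at every step, since the sets $K_i$ are nested and closed under maximum. We end with $U=\max(f^*,f_t,\dots,f_0)\ge0$, so
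$$(1-\gamma)\int U=\nu(U)\le\nu(f^*)=\mathrm{OPT}_t-\gamma\int f^*.$$

Now exchange maximum and minimum, and use $\int(|g|+\gamma g)$ in place of $\nu$. For $L=\min(f^*,f_t,\dots,f_0)\le0$, the same argument gives
$$(1-\gamma)\int(-L)\le\mathrm{OPT}_t+\gamma\int f^*.$$
Add the two inequalities, and use $\omega_t\le U-L$ and $\gamma\le\frac12$. $\square$

Let $d_i$ be the distance from $r_i$ to the nearest server that is free when $r_i$ arrives.

**Lemma 3.** *The $k$-th largest of $d_1,\dots,d_t$ is at most $8\,\mathrm{OPT}_t/k$.*

*Proof.* Let $h$ be this value, and assume $h>0$. Call $r_i$ *remote* if $i\le t$ and $d_i\ge h$. There are at least $k$ remote requests.

Suppose that the interval $(u,u+h]$ contains a remote request, and let $r_i$ be the earliest one. From time $i$ on, the interval has no free server, so it contains none of $s_i,\dots,s_t$. The number of requests among $r_i,\dots,r_t$ in the interval therefore equals
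$$(f_t-f_{i-1})(u+h)-(f_t-f_{i-1})(u).$$
Thus every interval $(u,u+h]$ contains at most $\omega_t(u)+\omega_t(u+h)$ remote requests.

Tiling the line by such intervals gives $k\le2\sum_{j\in\mathbb Z}\omega_t(u+jh)$ for every $u$. Integrating over $0\le u<h$ gives $kh\le2\int\omega_t\le8\,\mathrm{OPT}_t$. $\square$

### Conclusion

Let $\ell_i=|r_i-s_i|$. The nearest free server is a candidate, so by the selection rule and the triangle inequality,
$$\|f_i\|+\gamma\ell_i\le\|f_{i-1}\|+(1+\gamma)d_i.\tag{3}$$
Summing over $i$ and applying Lemma 3 gives
$$\sum_{i\le t}\ell_i\le\frac{1+\gamma}{\gamma}\sum_{i\le t}d_i\le\frac{12}{\gamma}\,H_t\,\mathrm{OPT}_t.\tag{4}$$

Take $\gamma=\frac12$. By (4), a phase with budget $0$ has cost $0$ and is never sorted. Consider a phase with budget $D>0$ that begins at time $t_0+1$. Its requests always occupy exactly the servers selected during the phase. A sort at time $t$ therefore reduces their cost to $\|f_t-f_{t_0}\|$, which is at most $4D$ by (1).

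*Cost.* After every step, each phase costs at most five times its budget. If the current budget is $D$, the total cost is at most $5(D+D/2+\cdots)=10D\le20\,\mathrm{OPT}_t$.

*Recourse.* Before the first sort of a phase, and between any two of its sorts, Select adds edges of total length more than $D$. By (4), it adds at most $24H_nD$ during the whole phase. So the phase has at most $24H_n$ sorts. A request is reassigned only by the sorts of its own phase. This proves Theorem 1. $\blacksquare$

## 3. Ratio $1+\varepsilon$: proof of Theorem 2

Choose an integer $q$ such that $\gamma=2^{-q}$ lies in $(\varepsilon/60,\varepsilon/30]$. Keep Select, and replace Sort as follows.

During a phase with budget $D>0$, call an earlier phase *old* if its budget is at most $\gamma D$. A *rebuild* matches the requests of each old phase to the servers selected in that phase by the sorted matching. It matches all remaining requests to the remaining selected servers by one further sorted matching. Rebuild after the first arrival of the phase, and whenever the edges added since the last rebuild have total length more than $\gamma D$.

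*Cost.* Lemma 1 with $g=f^*$ gives
$$\|f_t\|\le\tfrac{1+\gamma}{1-\gamma}\mathrm{OPT}_t\le(1+4\gamma)\mathrm{OPT}_t.$$
Let $\tau$ be the last time in an old phase, or $0$ if there is none. By (1), after a rebuild at time $t$ the old phases cost at most $4(\gamma D+\gamma D/2+\cdots)=8\gamma D$. The other requests cost $\|f_t-f_\tau\|\le\|f_t\|+4\gamma D$. Between rebuilds at most $\gamma D$ is added. So at every time $t$ the cost is at most
$$(1+4\gamma)\mathrm{OPT}_t+13\gamma D\le(1+30\gamma)\mathrm{OPT}_t\le(1+\varepsilon)\mathrm{OPT}_t.$$

*Recourse.* By (4), a phase has at most $1+12H_n/\gamma^2$ rebuilds. A request takes part in the rebuilds of at most $q$ phases before its own phase becomes old. After that it is reassigned at most once. $\blacksquare$

## 4. Constant amortized recourse: proof of Theorem 3

Select servers as before, with $\gamma=\frac12$. Each phase again matches its own requests to its own servers, and a phase with budget $0$ needs no repair.

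Fix a phase with budget $D>0$ that begins at time $t_0+1$. Fix also an integer $N\ge1$, which serves as a guess for the length of the phase. Let $T$ consist of the first $N$ times of the phase, or of all its times if there are fewer. Put
$$\lambda=D/N,\qquad\psi(x)=\ln(1+x/\lambda).$$
We show that $\sum_{i\in T}\psi(\ell_i)=O(N)$, and then give a procedure whose recourse is paid for by this sum.

**Lemma 4.** $\sum_{i\in T}\psi(\ell_i)\le44N$.

*Proof.* By Lemma 3 and $N!\ge(N/e)^N$,
$$\sum_{i\in T}\psi(d_i)\le\sum_{k=1}^N\ln\frac{9N}{k}\le(1+\ln9)N\le4N.$$

Ignore the times with $d_i=0$, since they have $\ell_i=0$ and $f_i=f_{i-1}$. For the other $i\in T$, the *gap* of $r_i$ is the maximal open interval around $r_i$ that contains no free server when $r_i$ arrives. Let $G_i$ be its length. Put $w_i=\psi(G_i)/G_i$, or $w_i=0$ if $G_i=\infty$. The function $\psi(x)/x$ is nonincreasing and at most $1/\lambda$. In particular, $w_id_i\le\psi(d_i)$.

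Fix $x\notin S$. The value $f_i(x)$ differs from $f_{i-1}(x)$ only if $x$ lies in the gap of $r_i$. The gaps containing $x$ grow over time, so $w_i$ is nonincreasing along these times. Summation by parts gives
$$\sum_i w_i\bigl(|f_{i-1}(x)|-|f_i(x)|\bigr)\le|f_{t_0}(x)|/\lambda.$$
Multiply (3) by $2w_i$ and sum. Using the integral of the last display, and (1), we get
$$\sum_i w_i\ell_i\le3\sum_i\psi(d_i)+2\|f_{t_0}\|/\lambda\le12N+8N=20N.$$

If $\ell_i\ne d_i$, then $s_i$ is the farther end of a finite gap. In that case $G_i/2\le\ell_i\le G_i$, so $\psi(\ell_i)\le w_iG_i\le2w_i\ell_i$. Thus $\psi(\ell_i)\le\psi(d_i)+2w_i\ell_i$ in all cases, and the sum is at most $4N+40N$. $\square$

### The procedure $P_N$

The procedure maintains a matching for the requests that arrive at times in $T$. An edge from a request $a$ to a server $b$ is *rightward* if $a<b$, and it then covers $[a,b)$. It is *leftward* if $b<a$, and it then covers $[b,a)$. A rightward edge is *long* if its length is at least $\lambda$, and *short* otherwise.

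If $s_t\ge r_t$, add the edge from $r_t$ to $s_t$.

If $s_t<r_t$, choose an inclusion-minimal set of long edges that covers the same part of $[s_t,r_t)$ as all long edges together. Write these edges as $I_j=[a_j,b_j)$ for $j=1,\dots,k$, where possibly $k=0$. None contains another, so we may order them with both $a_j$ and $b_j$ increasing. Put $b_0=s_t$ and $a_{k+1}=r_t$. Remove the $k$ edges, and match $a_{j+1}$ to $b_j$ for $j=0,\dots,k$. This makes $k$ reassignments.

For such a step let $J_j=[a_{j+1},b_j)$, which is empty unless the corresponding new edge is rightward. We record three facts.

**(a)** *$J_0$ is empty.* This is clear for $k=0$, so let $k\ge1$. Every nonempty $J_j$ lies inside a removed edge. By induction, every existing rightward edge therefore lies inside some $[r_i,s_i)$ with $i<t$. The server $s_t$ was free at time $i$, so it is not in $(r_i,s_i)$. Since $b_1>s_t$, it follows that $a_1\ge s_t=b_0$.

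**(b)** *For $1\le j\le k$, the intervals $J_{j-1}$ and $J_j$ are disjoint subsets of $I_j$. If $k\ge1$, then $J_{k-1}\subseteq[s_t,r_t)$.* Both claims follow from (a) and the inequalities $b_{j-1}\le a_{j+1}$. For $j=1$ this inequality follows from (a). For $j\ge2$, its failure would make $I_j$ redundant in the cover.

**(c)** *After the step, no long edge meets a new leftward edge.* A new leftward edge $[b_j,a_{j+1})$ lies in $[s_t,r_t)$ and misses $I_1,\dots,I_k$. Hence it misses all previous long edges and all new rightward edges.

**Lemma 5.** *The matching of $P_N$ always costs at most $14D$, and $P_N$ makes at most $154N$ reassignments.*

*Proof.* *Cost.* Let $F(x)$, $B(x)$ and $Q(x)$ count the rightward, leftward and short edges covering $x$. At time $t$ we have $F-B=f_t-f_{t_0}$. If a step increases $B(x)$, then afterwards $F(x)=Q(x)$ by (c), and so $B(x)\le Q(x)+\omega_t(x)$. The right side never decreases, because short edges are never removed. So this inequality holds at all times. By Lemma 2, the cost is
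$$\int(F+B)=\int(f_t-f_{t_0})+2\int B\le3\int\omega_t+2\int Q\le12D+2N\lambda=14D.$$

*Recourse.* Let $\Psi$ be the sum of $\psi(\text{length})$ over all rightward edges, and let $c=\ln(4/3)$. We claim that a step with $k$ reassignments increases $\Psi$ by at most $\psi(\ell_t)-(k-1)c$. This is clear for $k=0$. For $k\ge1$, fact (b), concavity and $|I_j|\ge\lambda$ give
$$\tfrac12\psi(|J_{j-1}|)+\tfrac12\psi(|J_j|)\le\psi(|I_j|/2)\le\psi(|I_j|)-c.$$
Sum over $1\le j\le k-1$, and use $|J_0|=0$, $|J_{k-1}|\le\ell_t$ and $|J_k|\le|I_k|$. This yields
$$\sum_{j=0}^k\psi(|J_j|)\le\sum_{j=1}^k\psi(|I_j|)+\tfrac12\psi(\ell_t)-(k-1)c,$$
which proves the claim. Since $\Psi$ starts at $0$ and stays nonnegative, Lemma 4 bounds the number of reassignments by $N+44N/c\le154N$. $\square$

### Removing the guess

After the $m$-th arrival of a phase, use the matching of $P_N$ for that phase, where $N$ is the least power of two with $N\ge m$. When $N$ doubles, simulate the new procedure from the start of the phase and switch to its matching. The switch reassigns fewer than $N$ requests.

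The values of $N$ used during the first $m$ arrivals sum to less than $4m$. By Lemma 5, these arrivals cause at most $155\cdot4m=620m$ reassignments. Summing over the phases gives at most $620\,t$ reassignments by time $t$. The total cost is at most $14(D+D/2+\cdots)=28D\le56\,\mathrm{OPT}_t$. $\blacksquare$

## References

1. V. Gupta, R. Krishnaswamy, S. Sandeep. Permutation strikes back: the power of recourse in online metric matching. APPROX/RANDOM 2020. arXiv:1911.12778.
2. T. Harada. A constant-competitive algorithm for online metric matching on the line with $o(\log n)$ amortized recourse. arXiv:2612.15455, 2026.
3. E. Koutsoupias, A. Nanavati. The online matching problem on a line. WAOA 2003, 179–191.
4. N. Megow, L. Nölke. Online minimum cost matching on the line with recourse. arXiv:2001.03107. Conference version in APPROX/RANDOM 2020.
5. K. Nayyar, S. Raghvendra. An input sensitive online algorithm for the metric bipartite matching problem. FOCS 2017, 505–515.
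6. E. Peserico, M. Scquizzato. Matching on the line admits no $o(\sqrt{\log n})$-competitive algorithm. ICALP 2021.
7. S. Raghvendra. Optimal analysis of an online algorithm for the bipartite matching problem on a line. SoCG 2018. arXiv:1803.07206.
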